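# Optimally Repurposing Existing Algorithms for Every Weight Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Kulik, Marx, Neuen and Sharma determined the smallest base $\mathrm{best}(\mathcal L,\beta)$ for which a finite list $\mathcal L$ of parameterized approximation algorithms yields an exponential-time $\beta$-approximation for unweighted monotone subset minimization. Their algorithm is randomized. Its deterministic version loses a factor $2^{o(n)}$, and its weighted version uses one subroutine and loses an $\varepsilon$ in the base. We remove these losses and determine the optimal cost for each weight function separately. Our model also admits subroutines with running time $c^k b^n$.

1. For every $\beta>1$ and **every weight function** $w$, the optimal cost equals an explicit quantity $Z(w)$, up to polynomial factors.
2. Unit weights are the worst case. For every $\beta\ge1$, the weighted problem has a **deterministic polynomial-space** algorithm of cost $\mathrm{best}(\mathcal L,\beta)^n\cdot n^{O(1)}$.
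3. For a single $\alpha$-approximate subroutine with running time $c^k$, the optimal base is the supremum of an elementary function of one variable. For $\beta>1$ and any list, even an infinite one, the optimal base is the infimum over pairs of subroutines.

## 1 Introduction

In a monotone subset minimization problem we look for a cheapest member of a family $\mathcal F\subseteq 2^U$ that is closed under supersets, where $|U|=n$. Vertex Cover and Feedback Vertex Set are typical examples. Many such problems have an *extension algorithm*, which completes a given set $X$ to a solution. It pays at most $\alpha$ times as much as the best completion by $\ell$ elements and runs in time $c^\ell n^{O(1)}$. We ask how fast a $\beta$-approximation can be computed if such subroutines are our only access to $\mathcal F$.

Monotone local search samples $X$ at random and then extends it. Fomin, Gaspers, Lokshtanov and Saurabh [9] introduced it for $\alpha=\beta=1$ and obtained the base $2-1/c$. Esmer et al. treated $\alpha=\beta>1$ in [6]. In [7] they proved that, for unit weights, the method is optimal for every $\beta$ and every finite list $\mathcal L$ of pairs $(\alpha,c)$. They asked about weights, about infinite lists, and about subroutines whose running time is also exponential in $n$.

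The first question was answered in [8] for one subroutine, up to an $\varepsilon$ in the base. Subroutines with running time $c^kb^n$ were studied in the exact setting by Gaspers and Lee [11]. Recently, Gaspers [10] allowed the exact subroutine a further factor exponential in $|X|$. The table lists the earlier bounds for approximation, with $d$ denoting the optimal unweighted base.

| | Weights | Subroutines | Cost |
|---|---|---|---|
| [7], randomized | unit | finite list | $d^n n^{O(1)}$ |
| [7], deterministic | unit | finite list | $d^n2^{o(n)}$ |
| [8], deterministic | arbitrary | one | $O((d+\varepsilon)^n)$ |
| Here, deterministic | arbitrary | finite list, also $c^kb^n$ | $d^nn^{O(1)}$ |
| Here, randomized | arbitrary | finite list, also $c^kb^n$ | $Z(w)\,n^{O(1)}$, where $Z(w)\le d^n$ |

For unit weights and feasibility tests alone, a deterministic algorithm with polynomial overhead appears in [6]. Our main result goes beyond the worst case.

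> For every finite list and every $\beta>1$, one algorithm is optimal up to polynomial factors for all weight functions simultaneously. This holds even against algorithms designed for one particular weight function.

**An Explicit Formula.** In [7] the optimal base is given by a max-min problem involving entropies. For one subroutine we prove

$$
\mathrm{best}(\alpha,c,\beta)=1+\sup_{0<x<1}\ \frac{(1-x)\max\{0,\;cx^{\beta-1}-x^{\alpha-1}\}}{c-x^{\alpha}} .
$$

**Techniques.** The algorithm of [8] rounds the weights into classes and treats each class separately. We instead sample every element with a probability that depends on its weight. A duality argument shows that polynomially many product distributions suffice. A local lower bound for sums of random vectors (Lemma 4.1) then turns guarantees in expectation into exact guarantees at polynomial loss. The same lemma gives the matching lower bound.

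Several ingredients come from earlier work.

- The adversary adapts the one in [7].
- Our exponent is a rate-distortion function with costs, as in the covering theorems of Kontoyiannis [13], written in the dual form used by Blahut [3].
- Lemma 4.1 uses iterated rounding in the style of [1, 2].
- The derandomization combines the block construction of Dantsin et al. [5] with two-point sampling [4].

## 2 Our Results

### 2.1 Computation Model

The input is $U=[n]$ with positive integer weights $w_1,\dots,w_n$. The family $\mathcal F$ is hidden, contains $U$, and is closed under supersets. An *extension* of $X$ is a set $Y$ with $X\cup Y\in\mathcal F$.

A *specification* is a triple $\sigma=(\alpha,c,b)$ with $\alpha,b\in[1,\infty)$ and $c\in[1,\infty]$. An oracle for $\sigma$ answers a query $(X,\ell)$ with an extension $Y$ of $X$. With probability at least $1/2$, the answer satisfies $w(Y)\le\alpha\, w(Y')$ for every extension $Y'$ of size at most $\ell$. The query costs

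$$\gamma_\sigma(|X|,\ell)=c^{\ell}\,b^{\,n-|X|}.$$

If $c=\infty$, only $\ell=0$ is allowed. We use $\infty^0=1$, $1/\infty=0$ and $0\cdot\infty=0$.

The oracles of [7, 8] have $b=1$. A feasibility test is $(1,\infty,1)$, and an exact $b^n$-time algorithm applied to $U\setminus X$ is $(1,1,b)$. A *list* $\mathcal L$ is a nonempty set of specifications. It *tests feasibility* if some member has $b=1$.

A $\beta$-approximation always outputs a member of $\mathcal F$, and with probability at least $1/2$ the output has weight at most $\beta\min_{S\in\mathcal F}w(S)$. Deterministic algorithms receive deterministic oracles and must always succeed. The *cost* is the total query cost plus the number of computation steps, maximized over families, oracles and executions. Let $\mathrm{best}(\mathcal L,\beta)$ be the infimum of all $d\geq 1$ such that cost $d^nn^{O(1)}$ is achievable for unit weights.

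For unit weights, [7] uses the weaker guarantee $|Y|\le\alpha\ell$ whenever an extension of size at most $\ell$ exists. Our algorithms only compare $Y$ with an extension of size exactly $\ell$, and our lower bounds hold for the stronger oracles. All results therefore apply to both versions.

Hidden constants depend on $\mathcal L$ and $\beta$, never on $w$. Arithmetic on weights and parameters counts as one step. Logarithms are needed only to additive error $n^{-2}$, which affects nothing but constants. We assume throughout that $n$ is sufficiently large.

### 2.2 The Optimal Cost for Every Weight Function

For $z\ge0$ and $q,\kappa\in[0,1]$, define

$$
m_0(z,q)=\frac{1-q}{b}+qe^{-z},\qquad m_1(z,q)=q+\frac{1-q}{bc}\,e^{-(\alpha-1)z},
$$

$$
g_\sigma(z,q,\kappa)=-(1-\kappa)\ln m_0(z,q)-\kappa\ln m_1(z,q)-(\beta-1)\kappa z,
\qquad r_\sigma(z,\kappa)=\min_{0\le q\le 1} g_\sigma(z,q,\kappa).
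$$

Informally, an element lies in the optimum with probability $\kappa$ and is sampled with probability $q$. The variable $z$ is its weight times a Lagrange multiplier for the approximation ratio. For a finite list, put

$$
\Phi(w)=\sup_{\kappa\in[0,1]^n}\ \min_{\sigma\in\mathcal L}\ \sup_{\lambda\ge0}\ \sum_{i=1}^n r_\sigma(\lambda w_i,\kappa_i),\qquad Z(w)=e^{\Phi(w)}.
$$

**Theorem 2.1 (Main result: randomized algorithm).** *Let $\mathcal L$ be finite and $\beta\ge1$.*

1. *There is a randomized $\beta$-approximation of cost $n^{O(1)}Z(w)$ for every $w$.*
2. *If $\beta>1$ and $\mathcal L$ tests feasibility, then for every $w$, every randomized $\beta$-approximation has cost at least $n^{-O(1)}Z(w)$.*

The assumption $\beta>1$ is necessary in part 2. Take $\beta=1$, $w_i=2^i$, and only a feasibility test. Then $Z(w)=2^n$ by Theorem 2.4 below. Yet deleting elements greedily, from heaviest to lightest, finds the optimum with $n$ queries.

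**Theorem 2.2 (Main result: deterministic algorithm).** *Let $\mathcal L$ be finite, $\beta\ge1$ and $\delta>0$. There is a deterministic polynomial-space $\beta$-approximation with query cost $n^{O(1)}Z(w)$ and total cost $n^{O(1)}\big(Z(w)+(1+\delta)^n\big)$. The exponents may depend on $\delta$.*

### 2.3 Evaluating the Running Time

For an arbitrary list, define

$$
R_\sigma(\kappa)=\sup_{z\ge0}r_\sigma(z,\kappa),\qquad d(\mathcal L,\beta)=\exp\Big(\sup_{0\le\kappa\le1}\ \inf_{\sigma\in\mathcal L}R_\sigma(\kappa)\Big).
$$

**Theorem 2.3 (Main result: the worst case).** *Let $\mathcal L$ be finite and $\beta\ge1$. Then $Z(w)\le d(\mathcal L,\beta)^n$, with equality for unit weights. The weighted problem has a deterministic polynomial-space $\beta$-approximation of cost $d(\mathcal L,\beta)^nn^{O(1)}$. If $\mathcal L$ tests feasibility, then $\mathrm{best}(\mathcal L,\beta)=d(\mathcal L,\beta)$.*

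**Theorem 2.4 (One oracle).** *If $\mathcal L=\{(\alpha,c,1)\}$ and $\beta\geq 1$, then*

$$
Z(w)=\sup_{0<x<1}\prod_{i=1}^n\xi(x^{w_i}),\qquad\text{where}\quad
\xi(x)=1+\frac{(1-x)\max\{0,\;x^{\beta-1}-x^{\alpha-1}/c\}}{1-x^\alpha/c}.
$$

*In particular, $\mathrm{best}(\mathcal L,\beta)=\sup_{0<x<1}\xi(x)$.*

**Theorem 2.5 (Two oracles suffice).** *Let $\beta>1$, and let $\mathcal L$ be a possibly infinite list that tests feasibility. Then*

$$
\mathrm{best}(\mathcal L,\beta)=d(\mathcal L,\beta)=\inf_{\sigma,\sigma'\in\mathcal L}d(\{\sigma,\sigma'\},\beta).
$$

*The optimal base for the weighted problem is the same.*

### 2.4 Basic Properties

We write $X\sim q$ for a random set containing each $i$ independently with probability $q_i$. Let $\mathcal H$ and $\mathcal D$ denote binary entropy and Kullback–Leibler divergence, in nats.

The function $g_\sigma$ is convex in $q$, concave in $z$, and affine in $\kappa$. The function $r_\sigma$ is concave in $\kappa$. It is also upper semicontinuous in $(z,\kappa)$, being the infimum of continuous functions over $q\in(0,1]$. Using $m_0,m_1\le1$ and the choices $q=0,1,\kappa$, we obtain

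$$
r_\sigma(0,\kappa)=0,\qquad r_\sigma(z,0)=\min\{z,\ln b\},\qquad r_\sigma(z,\kappa)\le(1-\beta\kappa)z, \tag{1}
$$

$$
r_\sigma(z,\kappa)\le\ln b+\mathcal H(\kappa)-(\beta-1)\kappa z. \tag{2}
$$

The *excess* of $X$ with respect to $S$ is

$$
\mathrm{exc}_\sigma(S,X)=w(X\setminus S)+(\alpha-1)\,w(S\setminus X)=w(X)+\alpha\, w(S\setminus X)-w(S). \tag{3}
$$

We use Sion's minimax theorem [14]. It gives $\inf_x\sup_y f=\sup_y\inf_x f$ on a product of two convex sets, one of them compact, provided $f$ is lower semicontinuous and quasiconvex in $x$, and upper semicontinuous and quasiconcave in $y$. Infinite values are handled by passing to $\arctan f$.

## 3 Applications

The bounds below are consequences of the oracle model. We do not compare them with problem-specific algorithms.

**Weighted problems.** Theorem 2.3 removes the $\varepsilon$ from the applications in [8] and allows their subroutines to be combined. For example, a polynomial-time $2$-approximate extension algorithm gives $\xi(x)=1+(x^{\beta-1}-x)/(1+x)$ for $\beta<2$. For $\beta=3/2$ the maximum is at $\sqrt x=\sqrt2-1$. The weighted problem thus has a $3/2$-approximation in time $\big(\frac{1+\sqrt2}{2}\big)^nn^{O(1)}$. It is deterministic if the subroutine is.

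**Spread-out weights.** Let $\beta>1$, and suppose every interval $[2^j,2^{j+1})$ contains at most $k$ weights. Since $\xi(e^{-z})-1\le\min\{z,e^{-(\beta-1)z}\}$, summing over these intervals gives $Z(w)\le2^{O(k)}$ for every finite list that tests feasibility.

**Exact exponential-time algorithms.** It is asked in [7] whether such algorithms can be repurposed. For $\mathcal L=\{(1,1,b),(1,\infty,1)\}$, Theorem 2.3 gives the optimal answer, and $d(\mathcal L,\beta)<b$ whenever $b,\beta>1$.

To see the inequality, take $q=\min\{1,(\beta-1)\kappa/(1-\kappa)\}$. Concavity of the logarithm gives $R_{(1,1,b)}(\kappa)\le(1-q)\ln b$, which stays below $\ln b$ uniformly when $\kappa$ is bounded away from $0$. For small $\kappa$, use $R_{(1,\infty,1)}(\kappa)\le\mathcal H(\kappa)$.

## 4 Weighted Sums Near Their Mean

For unit weights, one can condition on the size of a random set at polynomial loss. This section provides a substitute for arbitrary weights.

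**Lemma 4.1.** *Fix $k\ge1$. Let $v_1,\dots,v_n\in[-1,1]^k$, let $A\sim p$, and put $V(A)=\sum_i(1_A(i)-p_i)v_i$. Then $\Pr(\|V(A)\|_\infty\le k+1)\ge n^{-O(1)}$, with an exponent depending only on $k$.*

*Proof.* Pad with zero vectors so that $n$ is a power of two. Draw $N=kn$ independent copies $A^1,\dots,A^N$, and let $\bar V$ be the average of the $V(A^t)$. Each coordinate of $\bar V$ has mean $0$ and variance at most $1/(4k)$. By Chebyshev's inequality, $\|\bar V\|_\infty\le1$ with probability at least $3/4$.

For a *pattern* $\pi\colon[n]\to[N]$, let $A^\pi=\{i: i\in A^{\pi(i)}\}$. For each fixed $\pi$, this set has the distribution of $A$. We construct a fixed collection $\Pi$ of $n^{O(1)}$ patterns such that, for every outcome, some $\pi\in\Pi$ satisfies $\|V(A^\pi)-\bar V\|_\infty\le k$. A union bound then gives the lemma with probability $3/(4|\Pi|)$.

By Carathéodory's theorem, $\bar V$ is a convex combination of the $V(A^t)$ with $t$ in a set $T$ of at most $k+1$ indices. Write $V_J$ for the part of the sum $V$ indexed by $J$. We maintain a partition of $[n]$ into dyadic intervals $J$, each with a probability vector $y_J$ on $T$, such that

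$$\sum_J\sum_{t\in T}y_{J,t}\,V_J(A^t)=\bar V.$$

Initially there is one interval, which is *active*.

In each round, halve the at most $k$ active intervals and let both halves inherit the vector of their parent. Suppose this creates $h\le2k$ halves. With all other vectors fixed, the admissible vectors for the halves form a nonempty polytope, defined by nonnegativity and $k+h$ equations. Move to a vertex. It has at most $k+h$ nonzero entries, so at most $k$ halves have more than one. These stay active. Every other half is permanently assigned the single index in its support.

After $\log_2n$ rounds, at most $k$ active singletons remain. Assigning them arbitrary indices in $T$ changes the sum by at most $k$ in each coordinate.

The resulting pattern is determined by $T$, the decisions for the halves, and the final assignments. Hence at most $N^{k+1}(k+2)^{2k\log_2n+k}$ patterns can arise. Let $\Pi$ consist of all of them. ∎

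The next lemma creates enough slack to absorb the rounding error for one nonnegative weight vector.

**Lemma 4.2.** *Fix $k\geq 1$ and $K>0$, and put $C=k+2$. Let $A\sim p$ with $p\in[0,1-1/n]^n$, and let $\omega\in\mathbb R_{\ge0}^n$. Let $f_1,\dots,f_k$ be affine functions of $1_A$ whose linear coefficients are $O(\log n)$ in absolute value. Then there are $\omega_*\ge0$ and $\mu\le\omega\cdot p-K\omega_*$ such that, with probability $n^{-O(1)}$, all of the following hold:*

$$
\omega_i\le\omega_*\ \ (i\in A),\qquad|\omega(A)-\mu|\le C\omega_*,\qquad|f_j(A)-\mathbb Ef_j|=O(\log n)\ \ (j\le k).
$$

*Proof.* Order the elements by nonincreasing $\omega_i$. Let $J$ be the shortest prefix with $\sum_{i\in J}p_i\ge K$, or $J=U$ if there is none. Then $\sum_{i\in J}p_i\le K+1$. Put $\omega_*=\max_{i\notin J}\omega_i$, with $\omega_*=0$ if $J=U$, and put $\mu=\sum_{i\notin J}\omega_ip_i$. Then $\mu\le\omega\cdot p-K\omega_*$.

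Since $1-x\ge n^{-2x}$ on $[0,1-1/n]$, the event $A\cap J=\emptyset$ has probability at least $n^{-2(K+1)}$. Conditioning on it shifts the mean of each $f_j$ by $O(\log n)$. Now apply Lemma 4.1 in dimension $k+1$ to the rescaled coefficients of $\omega,f_1,\dots,f_k$ outside $J$. ∎

## 5 Monotone Local Search with Weight-Dependent Sampling

In this section we prove Theorem 2.1(1) and Theorem 2.2. We assume $\beta>1$, and all constants in this section are independent of $\beta$. For $\beta=1$ we run the algorithm with $\beta'=1+1/(w(U)+1)$. This returns an exact optimum, and replacing $\beta$ by $\beta'$ does not increase $Z(w)$.

### 5.1 Choosing the Distributions

Let $I=[1/n,1-1/n]$, and let $\Gamma$ be the set of multiples of $1/n$ in $I$. For $q\in[0,1]$, the point $\hat q=(\lfloor q(n-2)\rfloor+1)/n\in\Gamma$ satisfies $\hat q\ge(1-2/n)q$ and $1-\hat q\ge(1-2/n)(1-q)$. Therefore

$$g_\sigma(z,\hat q,\kappa)\le g_\sigma(z,q,\kappa)+3/n. \tag{4}$$

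Define

$$
\Lambda=\Big\{\frac{t}{(\beta-1)nw_j}: j\in U,\ t=0,\dots,n^3\Big\},\qquad
G_\sigma(\lambda,q,S)=\sum_i g_\sigma(\lambda w_i,q_i,1_S(i)).
$$

**Lemma 5.1.** *In polynomial time one can compute a number $\hat\Phi\in[0,\Phi(w)+7]$ and a set $\mathcal Q\subseteq\Gamma^n$ with the following property. For every $(\lambda_\sigma)_\sigma\in\Lambda^{\mathcal L}$ and every $S\subseteq U$, there are $\sigma\in\mathcal L$ and $q\in\mathcal Q$ with $G_\sigma(\lambda_\sigma,q,S)\le\hat\Phi$.*

*Proof.* For $\lambda\in\Lambda^{\mathcal L}$ and $\theta\in[0,1]^{\mathcal L}$, put

$$
\Psi(\lambda,\theta)=\sum_{i=1}^n\ \min_{(q_\sigma)\in\Gamma^{\mathcal L}}\ \max_{s\in\{0,1\}}\ \sum_\sigma\theta_\sigma\, g_\sigma(\lambda_\sigma w_i,q_\sigma,s).
$$

For each $\lambda$, minimize $\Psi$ by exhaustive search over those $\theta$ whose entries are multiples of $n^{-2}$ and sum to at least $1$. The inner minimizers form one vector $q^\sigma\in\Gamma^n$ for each $\sigma$, and we add these vectors to $\mathcal Q$. Let $\hat\Phi$ be the maximum of $0$ and all the minima found.

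For every $S$ we have $\sum_\sigma\theta_\sigma G_\sigma(\lambda_\sigma,q^\sigma,S)\le\hat\Phi$. Since $\sum_\sigma\theta_\sigma\ge1$ and $\hat\Phi\ge0$, one of the $G_\sigma$ is at most $\hat\Phi$.

It remains to bound $\hat\Phi$. Let $\bar r_\sigma=\min_{q\in I}g_\sigma$, so that $\bar r_\sigma\le r_\sigma+3/n$ by (4). Fix $\lambda$. The expression $\sum_\sigma\theta_\sigma\sum_i\bar r_\sigma(\lambda_\sigma w_i,\kappa_i)$ is linear in $\theta$ and concave in $\kappa$. By the minimax theorem, some probability vector $\theta$ satisfies

$$
\sum_i\max_{\kappa_i\in[0,1]}\sum_\sigma\theta_\sigma\bar r_\sigma(\lambda_\sigma w_i,\kappa_i)\le\Phi(w)+3.
$$

A second application shows that the $i$-th summand equals the $i$-th summand of $\Psi(\lambda,\theta)$ with $I$ in place of $\Gamma$. Restricting to $\Gamma$ adds at most $3$ in total. Rounding $\theta$ upwards to the grid adds at most $1$, because $g_\sigma\le\ln(bn)$ for $q\in I$. ∎

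Let

$$\mathcal Q^*=\{\eta q+(1-\eta)q': q,q'\in\mathcal Q,\ \eta\in\{0,n^{-2},2n^{-2},\dots,1\}\}\subseteq I^n.$$

This set has polynomial size. A set $X$ is *good for* $(S,\sigma,t,\ell)$ if

$$|X|=t,\qquad|S\setminus X|=\ell,\qquad\mathrm{exc}_\sigma(S,X)\le(\beta-1)w(S).$$

If $S\in\mathcal F$ and $X$ is good, then $S\setminus X$ is an extension of $X$ of size $\ell$. By (3), a successful query $(X,\ell)$ then yields a solution of weight at most $\beta w(S)$.

**Lemma 5.2.** *There is a constant $C_0$ such that the following holds with $B=n^{C_0}e^{\hat\Phi}$. For every nonempty $S\subseteq U$ there are $\sigma\in\mathcal L$, $q\in\mathcal Q^*$ and integers $t,\ell$ such that $X\sim q$ is good for $(S,\sigma,t,\ell)$ with probability at least $\gamma_\sigma(t,\ell)/B$.*

*Proof.* For $q\in I^n$ and $p\in[0,1]^n$, define

$$
J_\sigma(q,p)=\sum_i\Big(\mathcal D(p_i\|q_i)+(1-p_i)\ln b+1_S(i)(1-p_i)\ln c\Big),
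$$

$$
\Delta_\sigma(p)=\mathbb E_{X\sim p}\,\mathrm{exc}_\sigma(S,X)-(\beta-1)w(S).
$$

If $c=\infty$, we require $p_i=1$ for $i\in S$. The identity $\min_p\{\mathcal D(p\|q)+(1-p)a_0+pa_1\}=-\ln((1-q)e^{-a_0}+qe^{-a_1})$, applied to each coordinate, gives

$$\min_p\big(J_\sigma(q,p)+\lambda\Delta_\sigma(p)\big)=G_\sigma(\lambda,q,S).\tag{5}$$

*Step 1: a guarantee in expectation.* Let $\mathcal C_\sigma\subseteq\mathbb R^2$ be the convex hull of the points $(\Delta_\sigma(p),J_\sigma(q,p))$ over all $p$ and all $q\in\mathcal Q$. It is compact. The choice $p=1_S$ gives $\Delta=-(\beta-1)w(S)<0$ and $J\le n\ln(bn)\le n^2$. Put

$$v_\sigma=\min\{J:(\Delta,J)\in\mathcal C_\sigma,\ \Delta\le0\}\ge0.$$

Since the constraint is strictly feasible, Lagrange duality gives $\lambda_\sigma\ge0$ with $J+\lambda_\sigma\Delta\ge v_\sigma$ on $\mathcal C_\sigma$. Evaluating at $p=1_S$ shows that $\lambda_\sigma(\beta-1)w(S)\le n^2$.

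Let $j$ be a heaviest element of $S$, so that $w_j\le w(S)\le nw_j$. Round $\lambda_\sigma$ up to a multiple $\lambda'_\sigma$ of $1/((\beta-1)nw_j)$. Then $\lambda'_\sigma\in\Lambda$. Since $\Delta\ge-(\beta-1)w(S)$ on $\mathcal C_\sigma$, we still have $J+\lambda'_\sigma\Delta\ge v_\sigma-1$ there.

By (5), $G_\sigma(\lambda'_\sigma,q,S)\ge v_\sigma-1$ for all $\sigma$ and all $q\in\mathcal Q$. Lemma 5.1, applied to $(\lambda'_\sigma)_\sigma$, therefore yields a specification $\sigma$ with $v_\sigma\le\hat\Phi+1$. Fix it.

A point attaining $v_\sigma$ lies on the boundary of $\mathcal C_\sigma$, so it is a convex combination of two generating points. Take the same combination of their pairs $(q,p)$. As $\Delta_\sigma$ is affine and $J_\sigma$ is jointly convex, the result satisfies $\Delta_\sigma\le0$ and $J_\sigma\le\hat\Phi+1$. Now round the coefficient used for $q$ to a multiple of $n^{-2}$. This changes each $q_i$ and $1-q_i$ by a factor $1\pm1/n$. We obtain $q\in\mathcal Q^*$ and $p$ with

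$$\Delta_\sigma(p)\le0,\qquad J_\sigma(q,p)\le\hat\Phi+3.$$

*Step 2: an exact guarantee.* Write $X\sim p$ as $X=S\triangle A$ with $A\sim e$, where $e_i=|p_i-1_S(i)|$. Then $\mathrm{exc}_\sigma(S,X)=\omega(A)$, where $\omega_i=w_i$ for $i\notin S$ and $\omega_i=(\alpha-1)w_i$ for $i\in S$.

Lower every $e_i<1/n$ to $0$ and every $e_i>1-1/n$ to $1-1/n$, changing $p$ accordingly. This preserves $\omega\cdot e\le(\beta-1)w(S)$. Each coordinate moves by at most $1/n$, so $J_\sigma$ changes by $O(\log n)$.

Let $P$ and $Q$ be the laws of $X\sim p$ and $X\sim q$, and write $\gamma(X)=\gamma_\sigma(|X|,|S\setminus X|)$. On the support of $P$, the function

$$f=\ln\big(P(X)\gamma(X)/Q(X)\big)$$

is affine in $1_A$ with coefficients $O(\log n)$. Its mean under $P$ is $J_\sigma(q,p)$.

Apply Lemma 4.2 with $k=1$ and $K=C=3$. With $P$-probability $n^{-O(1)}$ we have both $\omega(A)\le\omega\cdot e$ and $f\le\hat\Phi+O(\log n)$. Consequently,

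$$
\sum_{X:\ \mathrm{exc}_\sigma(S,X)\le(\beta-1)w(S)}\frac{Q(X)}{\gamma(X)}\ \ge\ n^{-O(1)}e^{-\hat\Phi}.
$$

One of the at most $(n+1)^2$ values of $(|X|,|S\setminus X|)$ carries at least a $1/(n+1)^2$ share of this sum. ∎

### 5.2 Correctness and Running Time

**Algorithm 1.**

1. Compute $\mathcal Q^*$ and $B$.
2. Ask $(\emptyset,0)$ of an oracle with the smallest $b$.
3. For all $\sigma\in\mathcal L$, $q\in\mathcal Q^*$ and $0\le t,\ell\le n$ with $\gamma_\sigma(t,\ell)\le B$, repeat the following $\lceil4B/\gamma_\sigma(t,\ell)\rceil$ times: draw $X\sim q$, and if $|X|=t$, ask $(X,\ell)$ of the oracle $\sigma$.
4. Return the lightest solution found.

*Proof of Theorem 2.1(1).* Taking $\kappa=0$ and using (1) gives $Z(w)\ge(\min b)^n$, which pays for Step 2. Step 3 costs $n^{O(1)}B\le n^{O(1)}Z(w)$.

Let $S$ be an optimum. If $S=\emptyset$, Step 2 succeeds with probability at least $1/2$. Otherwise, take the parameters from Lemma 5.2. They satisfy $\gamma_\sigma(t,\ell)\le B$, because a probability is at most $1$. Each repetition succeeds with probability at least $\gamma_\sigma(t,\ell)/(2B)$, so all repetitions fail with probability at most $e^{-2}$. ∎

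### 5.3 Derandomization

Split $U$ into a constant number $k$ of blocks $U_1,\dots,U_k$ of nearly equal size. Fix $\sigma$, $q\in\mathcal Q^*$, and a block $V$ of size $v$. Let $Q$ be the law of $X\cap V$ for $X\sim q$. For $A,X_0\subseteq V$, define the *test*

$$
T(A,X_0)=\{X\subseteq V:\ |X|=|X_0|,\ |A\setminus X|=|A\setminus X_0|,\ \mathrm{exc}_\sigma(A,X)\le\mathrm{exc}_\sigma(A,X_0)\}.
$$

Its *level* is the integer $j\geq 0$ with $2^{-j}\le Q(T(A,X_0))<2^{1-j}$. There are at most $4^v$ tests, and all levels are $O(n\log n)$.

**Lemma 5.3.** *For every $j$ there is a list $H_j$ of $O(n2^j)$ subsets of $V$ that meets every test of level $j$. After preprocessing in time $2^{7v}n^{O(1)}$, it can be enumerated with polynomial delay. Both steps use polynomial space.*

*Proof.* If $j\ge v$, list all subsets. Otherwise, choose a prime $p$ between $2^{2v+1}$ and $2^{2v+2}$. Partition $[0,1)$ into half-open intervals of lengths $Q(X)$, in lexicographic order of $X$. For $a\in\{0,\dots,p-1\}=\mathbb Z_p$, let $\psi(a)$ be the set whose interval contains $a/p$. It is computable in polynomial time by deciding one element at a time.

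Each $X$ has at least $pQ(X)-1$ preimages. The preimage of a test of level $j$ therefore has density at least $2^{-j}-2^v/p\ge2^{-j-1}$.

For uniformly random $a,a'\in\mathbb Z_p$, the points $a+ta'$ with $0\le t<2^{j+2}$ are pairwise independent. By Chebyshev's inequality, their images miss a given test of level $j$ with probability at most $1/2$. Hence some progression meets at least half of any collection of such tests. Choosing $2v+1$ progressions greedily meets all of them.

We store only the chosen pairs $(a,a')$. Each greedy step examines $O(2^{4v})$ pairs and at most $2^{2v}$ tests. For each combination, computing the level of the test and checking which progressions meet it takes time $2^vn^{O(1)}$ and polynomial space. ∎

*Proof of Theorem 2.2.* Choose $k$ with $2^{7/k}\le1+\delta$. Let $B'=n^{C_1}B$ for a sufficiently large constant $C_1$. We replace Step 3 of Algorithm 1 as follows. For all $\sigma,q,t,\ell$ and all levels $j_1,\dots,j_k$ with

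$$2^{j_1+\dots+j_k}\,\gamma_\sigma(t,\ell)\le B',$$

enumerate the unions $X$ of one set from the list $H_{j_h}$ of each block $U_h$. Ask $(X,\ell)$ whenever $|X|=t$. The bounds on cost and space follow from Lemma 5.3.

For correctness, fix a nonempty optimum $S$ and its parameters from Lemma 5.2. The *profile* of $X$ records three numbers for each block $U_h$: the sizes of $X\cap U_h$ and $(S\setminus X)\cap U_h$, and the level $j_h$ of $T(S\cap U_h,X\cap U_h)$. There are $n^{O(1)}$ profiles.

Within one block, all subsets with a given triple lie in a single test of level $j_h$, namely the test of a subset of largest excess among them. A profile therefore has probability at most $2^{k-\sum_h j_h}$. By Lemma 5.2, some good set $X$ has a profile of probability at least $n^{-O(1)}\gamma_\sigma(t,\ell)/B$. The algorithm thus considers the levels of this profile.

For each $h$, the list $H_{j_h}$ contains a member of $T(S\cap U_h,X\cap U_h)$. The union of these members is good, since both sizes and the excess are additive over blocks. ∎

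## 6 Lower Bounds

In this section $\beta>1$, and $\mathcal L$ tests feasibility. Given $W,w_*\ge0$, we say that a query $(X,\ell)$ to $\sigma$ *covers* $S$ if

$$|S\setminus X|\le\ell\quad\text{and}\quad w(X)+\alpha\,w(S\setminus X)\le\beta W+w_*.$$

The term $w_*$ accounts for gaps between attainable weights.

**Lemma 6.1.** *Let $S$ be a random subset of $U_*=\{i:w_i\le w_*\}$ that always satisfies $w(S)\le W$. Suppose every query of cost $\gamma$ covers $S$ with probability at most $\gamma/N$. Then every $\beta$-approximation has cost at least $N/2$ on the weights $w$.*

*Proof.* If $w(U_*)\le\beta W$, the query $(U_*,0)$ to an oracle with $b=1$ costs $1$ and always covers $S$. Then $N\le1$, and there is nothing to prove. So assume $w(U_*)>\beta W$, and define

$$\mathcal F_0=\{T:w(T)>\beta W\},\qquad\mathcal F_S=\mathcal F_0\cup\{T:T\supseteq S\}.$$

For $\mathcal F_0$, let every oracle return a fixed minimum-weight extension $Y_X$ of $X$. If $w(X)>\beta W$, then $Y_X=\emptyset$. Otherwise, adding elements of $U_*$ one at a time shows that $w(X)+w(Y_X)\le\beta W+w_*$.

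For $\mathcal F_S$, answer a query that covers $S$ with a minimum-weight extension, and answer every other query with $Y_X$. To check the second kind of answer, let $Y'$ be an extension for $\mathcal F_S$ with $|Y'|\le\ell$. If $X\cup Y'\in\mathcal F_0$, then $w(Y_X)\le w(Y')$. Otherwise $Y'\supseteq S\setminus X$ and $w(X)\le\beta W$. As the query does not cover $S$,

$$\alpha\,w(Y')\ge\alpha\,w(S\setminus X)>\beta W+w_*-w(X)\ge w(Y_X).$$

So these oracles are valid.

Fix the random bits of the algorithm and run it on $\mathcal F_0$. Its output has weight greater than $\beta W$. Unless one of its queries covers $S$, the run on $\mathcal F_S$ is identical and fails. The success probability, averaged over $S$ and the random bits, is therefore at most the cost divided by $N$. It is also at least $1/2$. ∎

**Lemma 6.2.** *Fix $\sigma$, $\lambda\ge0$ and $\kappa\in[0,1]^n$, and let $S\sim\kappa$. There is a function $u(S)=\sum_iu_i(1_S(i))$, with $u_i(0)\in[0,\ln(bn)]$ and $u_i(1)\in[0,\ln n]$, such that for every query $(X,\ell)$ to $\sigma$ of cost $\gamma$ and every $\tau\geq 0$,*

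$$
\Pr\Big(|S\setminus X|\le\ell,\ \ \mathrm{exc}_\sigma(S,X)\le(\beta-1)\,w\cdot\kappa,\ \ u(S)\ge\mathbb Eu-\tau\Big)\le4\gamma\exp\Big(\tau-\sum_ir_\sigma(\lambda w_i,\kappa_i)\Big).
$$

*The function $u_i$ depends only on $\sigma,\lambda w_i,\kappa_i$ and $n$.*

*Proof.* Let $q_i$ minimize $g_\sigma(\lambda w_i,\cdot,\kappa_i)$ over $I=[1/n,1-1/n]$. Write $m_{i,s}(q)=m_s(\lambda w_i,q)$, and put $u_i(s)=-\ln m_{i,s}(q_i)$. The bounds on $u_i$ follow from $q_i\in I$. Moreover,

$$\mathbb Eu-\lambda(\beta-1)\,w\cdot\kappa=\sum_i g_\sigma(\lambda w_i,q_i,\kappa_i)\ \ge\ \sum_ir_\sigma(\lambda w_i,\kappa_i).\tag{6}$$

Each $m_{i,s}$ is affine in $q$. First-order optimality of $q_i$ thus gives, for all $q\in I$,

$$(1-\kappa_i)\frac{m_{i,0}(q)}{m_{i,0}(q_i)}+\kappa_i\frac{m_{i,1}(q)}{m_{i,1}(q_i)}\le1.$$

For $q\in\{0,1\}$, comparison with the nearest endpoint of $I$ gives the same inequality with right-hand side $(1-1/n)^{-1}$. Substitute $q=1_X(i)$ and multiply over $i$ to get

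$$
\mathbb E\Big[e^{u(S)-\lambda\,\mathrm{exc}_\sigma(S,X)}\,b^{-(n-|X|)}\,c^{-|S\setminus X|}\Big]\le(1-1/n)^{-n}\le4.
$$

Markov's inequality and (6) complete the proof. ∎

*Proof of Theorem 2.1(2).* Choose $\kappa$ and multipliers $\lambda_\sigma$ such that $\sum_ir_\sigma(\lambda_\sigma w_i,\kappa_i)\ge\Phi(w)-1$ for every $\sigma$. Replace $\kappa$ by $(1-1/n)\kappa$. The function $r_\sigma(z,\cdot)$ is concave with $r_\sigma(z,0)\ge0$, and $\Phi(w)\le n\ln2$ by (2). Hence all these sums remain at least $\Phi(w)-2$.

Let $u_\sigma$ be the functions from Lemma 6.2. Apply Lemma 4.2 to $S\sim\kappa$, the vector $\omega=w$, and these $|\mathcal L|$ functions, with

$$C=|\mathcal L|+2,\qquad K=\frac{(\beta+1)C+1}{\beta-1}.$$

We obtain numbers $w_*,\mu$ and an event $\mathcal T$ of probability $n^{-O(1)}$. Put $W=\mu+Cw_*$. On $\mathcal T$ we have $S\subseteq U_*$, $w(S)\le W$, and $u_\sigma(S)\ge\mathbb Eu_\sigma-O(\log n)$ for all $\sigma$. If a query to $\sigma$ covers such a set $S$, then by (3),

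$$
\mathrm{exc}_\sigma(S,X)\le\beta W+w_*-w(S)\le(\beta-1)\mu+\big((\beta+1)C+1\big)w_*\le(\beta-1)\,w\cdot\kappa.
$$

By Lemma 6.2, conditioned on $\mathcal T$, a query of cost $\gamma$ covers $S$ with probability at most $\gamma\,n^{O(1)}/Z(w)$. Now apply Lemma 6.1. ∎

For unit weights the list need not be finite.

**Lemma 6.3.** *If $\beta>1$ and $\mathcal L$ is any list that tests feasibility, then $\mathrm{best}(\mathcal L,\beta)\ge d(\mathcal L,\beta)$.*

*Proof.* We may assume $d(\mathcal L,\beta)>1$. Let $0<\rho<\ln d(\mathcal L,\beta)$. Choose $\kappa$ and multipliers $\lambda_\sigma$ with $r_\sigma(\lambda_\sigma,\kappa)\ge\rho$ for every $\sigma$. By (2), we have $0<\kappa<1$.

Put $k=\lfloor\kappa n-1/(\beta-1)\rfloor$, $W=k$ and $w_*=1$. Draw $S$ with all probabilities equal to $\kappa$, and condition on $|S|=k$. By Stirling's formula, this event has probability $n^{-O(1)}$.

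A covering query has excess at most $(\beta-1)k+1\le(\beta-1)\kappa n$. The functions $u_i$ of Lemma 6.2 coincide, and $u_i(0)\geq 0$ and $u_i(1)\le\ln n$. Hence $u(S)\ge\mathbb Eu-(\kappa n-k)\ln n$. These estimates are uniform in $\sigma$, so Lemmas 6.1 and 6.2 give cost at least $n^{-O(1)}e^{\rho n}$. ∎

## 7 Evaluating the Running Time

### 7.1 Concavity

For $b=1$, concavity of the exponent was proved in [7] by analysing a Hessian. We give a shorter argument that covers every $b\geq 1$.

We use Descartes' rule of signs for real exponents [12]. It states that a nonzero finite sum $\sum_j a_jx^{e_j}$, ordered by exponent, has at most as many positive zeros, counted with multiplicity, as its coefficients have sign changes. Call $\sigma$ *trivial* if $b=c=1$ and $\alpha\le\beta$.

**Lemma 7.1.** *The function $R_\sigma$ is concave on $[0,1/\beta]$ and vanishes on $[1/\beta,1]$. If $\beta>1$ and $\sigma$ is not trivial, then $R_\sigma$ is positive on $(0,1/\beta)$.*

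*Proof.* The vanishing follows from (1). If $\beta=1$, then $r_\sigma$ is nondecreasing in $z$, so $R_\sigma$ is a pointwise limit of concave functions. If $\sigma$ is trivial, the choice $q=0$ shows that $R_\sigma\equiv0$. We exclude both cases.

Fix $\kappa\in(0,1/\beta)$. For concavity it suffices to find an affine function $T$ with $T(\kappa)=R_\sigma(\kappa)$ and $T\ge R_\sigma$ on $[0,1/\beta]$.

By (2) and upper semicontinuity, $r_\sigma(\cdot,\kappa)$ attains its supremum. By the minimax theorem, $g_\sigma(\cdot,\cdot,\kappa)$ therefore has a saddle point $(z^*,q^*)$ of value $R_\sigma(\kappa)$. We have $q^*\ne1$, since $g_\sigma(z,1,\kappa)=(1-\beta\kappa)z$ is unbounded.

Suppose $q^*=0$. Since $g_\sigma(z,0,\kappa)=\ln b+\kappa\ln c+(\alpha-\beta)\kappa z$ is bounded in $z$, we have $c<\infty$ and $\alpha\le\beta$. Then $T(\kappa')=\ln b+\kappa'\ln c$ works, and $T(\kappa)>0$.

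Now let $0<q^*<1$. If $bc>1$, then $g_\sigma(0,q^*,\kappa)>0$. If $b=c=1$, then $\alpha>\beta$, we have $g_\sigma(0,q^*,\kappa)=0$, and

$$\partial_zg_\sigma(0,q^*,\kappa)=q^*(1-\beta\kappa)+(1-q^*)(\alpha-\beta)\kappa>0.$$

In both cases $R_\sigma(\kappa)>0$, and so $z^*>0$ by (1). Both partial derivatives thus vanish at the saddle point. With $x_*=e^{-z^*}$, the equation $\partial_qg_\sigma=0$ reads

$$(1-\kappa)\,\frac{1/b-x_*}{m_0}=\kappa\,\frac{1-x_*^{\alpha-1}/(bc)}{m_1}.$$

The right-hand side is positive because $\sigma$ is not trivial. Hence $x_*<1/b$. Define

$$
A_0=m_0(z^*,q^*)\in(x_*,1/b),\qquad A_1=x_*^{1-\beta}m_1(z^*,q^*),\qquad T(\kappa')=-(1-\kappa')\ln A_0-\kappa'\ln A_1 .
$$

Then $T(\kappa)=R_\sigma(\kappa)$.

For $0<x<1/b$, put $q(x)=(1/b-A_0)/(1/b-x)$ and $h(x)=x^{1-\beta}m_1(-\ln x,q(x))$. This choice makes $m_0(-\ln x,q(x))=A_0$. Consider

$$
P(x)=(1/b-x)(h(x)-A_1)=(1/b-A_0)\,x^{1-\beta}+\frac{A_0}{bc}\,x^{\alpha-\beta}-\frac1{bc}\,x^{\alpha-\beta+1}-\frac{A_1}{b}+A_1x,
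$$

and use the last expression to define $P$ for all $x>0$. It has three properties.

- **$P$ has at least a double zero at $x_*$.** We have $q(x_*)=q^*$ and $h(x_*)=A_1$. The function $g_\sigma(-\ln x,q(x),\kappa)=-(1-\kappa)\ln A_0-\kappa\ln h(x)$ is stationary at $x_*$, so $h'(x_*)=0$.
- **$P$ is positive near $0$, and $P(1/b)\ge0$.** Indeed, $P(1/b)=(1/b-A_0)\,b^{\beta-1}(1-b^{-\alpha}/c)$.
- **$P$ has at most three sign changes.** Four would require five distinct exponents with signs $+,-,+,-,+$. The largest exponent has a positive coefficient only if $\alpha<\beta$. The second smallest has a negative coefficient only if $\alpha>\beta$.

Suppose $P(y)<0$ for some $y\in(0,1/b)$. Then $P$ has a zero of odd multiplicity in $(0,y)$. It has another zero in $(y,1/b]$ that either has odd multiplicity or equals $1/b$. Together with the multiple zero $x_*$, this gives at least four zeros counted with multiplicity, contradicting Descartes' rule. Hence $h\ge A_1$ on $(0,1/b)$.

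Finally, let $\kappa'\le1/\beta$. If $x\le A_0$, then $q(x)\in[0,1]$, and

$$r_\sigma(-\ln x,\kappa')\le g_\sigma(-\ln x,q(x),\kappa')\le T(\kappa').$$

If $A_0\le x\le1$, we use (1) and $q(A_0)=1$ to get

$$r_\sigma(-\ln x,\kappa')\le(1-\beta\kappa')\ln(1/A_0)=g_\sigma(-\ln A_0,1,\kappa')\le T(\kappa').$$

Thus $R_\sigma(\kappa')\le T(\kappa')$. ∎

### 7.2 Unit Weights Are the Worst Case

*Proof of Theorem 2.3.* Write $d=d(\mathcal L,\beta)$. Given $\kappa\in[0,1]^n$, let $\bar\kappa$ be the average of the numbers $\min\{\kappa_i,1/\beta\}$. By Lemma 7.1 and Jensen's inequality, for all $\sigma$ and $\lambda$,

$$\sum_ir_\sigma(\lambda w_i,\kappa_i)\le\sum_iR_\sigma(\min\{\kappa_i,1/\beta\})\le nR_\sigma(\bar\kappa).$$

Since $\bar\kappa$ does not depend on $\sigma$, we get $Z(w)\le d^n$. For unit weights, constant vectors $\kappa$ give equality.

If $\mathcal L$ contains a trivial specification, the queries $(\emptyset,\ell)$ for $0\le\ell\le n$ solve the problem at polynomial cost. Otherwise $d>1$. For $\beta>1$ this follows from Lemma 7.1. For $\beta=1$ it follows from $d(\mathcal L,1)\ge d(\mathcal L,\beta')$, with $\beta'>1$ so close to $1$ that no specification becomes trivial. Theorem 2.2 with $\delta=d-1$ now gives the deterministic algorithm.

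Suppose $\mathcal L$ tests feasibility. For $\beta>1$, Lemma 6.3 gives $\mathrm{best}(\mathcal L,\beta)\ge d$. For $\beta=1$, we have

$$\mathrm{best}(\mathcal L,1)\ge\sup_{\beta'>1}d(\mathcal L,\beta')=d(\mathcal L,1).$$

The equality holds because $\mathcal L$ is finite and $r_\sigma(z,\kappa)$ is continuous and nonincreasing in $\beta$. ∎

### 7.3 One Oracle

*Proof of Theorem 2.4.* With one specification, the two suprema in $\Phi$ commute, so $\Phi(w)=\sup_\lambda\sum_i\max_\kappa r_\sigma(\lambda w_i,\kappa)$. Fix $z>0$, and put $x=e^{-z}$ and $y=x^{\alpha-\beta}/c$. The minimax theorem, applied with $q\in(0,1]$, gives

$$
\exp\Big(-\max_\kappa r_\sigma(z,\kappa)\Big)=\max_{0\le q\le1}\min\big\{1-q(1-x),\ \ y+q(x^{1-\beta}-y)\big\}.
$$

The first expression decreases from $1$ to $x$. The second is nondecreasing, from $y$ to $x^{1-\beta}\ge1$. If $y\ge1$, the maximum is $1$. Otherwise it is attained where the two lines cross, and its reciprocal is

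$$1+\frac{(1-x)(1-y)}{x^{1-\beta}-xy}.$$

In both cases the reciprocal equals $\xi(x)$. Substituting $z=\lambda w_i$ gives the formula for $Z(w)$. The last assertion follows from Theorem 2.3. ∎

### 7.4 Two Oracles Suffice

*Proof of Theorem 2.5.* Let $d_2=\inf_{\sigma,\sigma'}d(\{\sigma,\sigma'\},\beta)$. By Theorem 2.3, the optimal weighted base is at most $d_2$. It is at least $\mathrm{best}(\mathcal L,\beta)$, which is at least $d(\mathcal L,\beta)$ by Lemma 6.3. It remains to show $d(\mathcal L,\beta)\ge d_2$, and we may assume $d_2>1$.

Let $0<\rho<\ln d_2$. By Lemma 7.1, the sets $I_\sigma=\{\kappa:R_\sigma(\kappa)\ge\rho\}$ are intervals in $[0,1/\beta]$. They intersect pairwise by the choice of $\rho$.

Let $\sigma_0\in\mathcal L$ have $b=1$. By (2), $I_{\sigma_0}\subseteq[\kappa_0,1/\beta]$ for some $\kappa_0>0$. On this range, (1) and (2) restrict the supremum defining each $R_\sigma$ to a compact set of values $z$. So $R_\sigma$ is upper semicontinuous there, and every $I_\sigma\cap I_{\sigma_0}$ is a compact interval.

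These compact intervals intersect pairwise, because three pairwise intersecting intervals have a common point. Hence they all have a common point. Thus $\ln d(\mathcal L,\beta)\ge\rho$. ∎

## 8 Conclusion

We determined the cost of repurposing a finite list of extension algorithms for every weight function and every ratio $\beta>1$, up to polynomial factors. In the worst case, neither weights nor derandomization cost more than a polynomial factor. This answers the questions of [7] on weights, infinite lists, and subroutines with running time $c^kb^n$.

Two questions remain open. First, our deterministic algorithm has optimal query cost for every $w$, but it spends $(1+\delta)^n$ steps on preprocessing. Can this term be removed when $Z(w)$ is subexponential? Second, for $\beta=1$ we determine only the worst-case base. The example after Theorem 2.1 shows that the optimal cost for individual weight functions then needs a different formula.
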